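# Dissipative Jacobi matrices with prescribed eigenvalues and a prescribed tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arlinskiĭ and Tsekanovskiĭ proved that any $r$ points of the upper half-plane form the spectrum of exactly one $r\times r$ dissipative Jacobi matrix. We extend this to a block coupled to an arbitrary self-adjoint Jacobi matrix, finite or infinite. Any $r$ eigenvalues still determine the block, and we find exactly when it exists. We also classify the strings of $2r$ consecutive parameters that $r$ eigenvalues determine. On the unit circle, the same method answers a uniqueness question of Simon and Totik.

## 1. Known and new results

A *dissipative Jacobi matrix* (DJM) of size $n\le\infty$ is a bounded symmetric tridiagonal matrix $J$ with diagonal $b_1+i\gamma,b_2,b_3,\dots$ and off-diagonal $a_1,a_2,\dots$, where $b_k\in\mathbb R$, $a_k>0$ and $\gamma>0$. We list its real parameters as
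$$(c_1,c_2,c_3,\dots)=(\gamma,b_1,a_1,b_2,a_2,\dots).$$

For $Z=(z_1,\dots,z_r)\in\mathbb C_+^r$, $r\geq1$, put $P(z)=\prod_j(z-z_j)$. We write $Z\subset\sigma(J)$ if each $z_j$ is an eigenvalue of $J$ whose algebraic multiplicity is at least its multiplicity in $Z$.

### Previous work

Arlinskiĭ and Tsekanovskiĭ proved the following [1, Theorems 5.1, 6.1, 5.5].

**(A)** Every $Z\in\mathbb C_+^r$ is the spectrum of exactly one DJM of size $r$.

**(B)** Every bounded prime (completely non-self-adjoint) dissipative operator with rank one imaginary part is unitarily equivalent to a DJM.

**(C)** The last $2r$ parameters of a finite DJM are determined by the other parameters and any $r$ eigenvalues.

Ergun [2] gave another treatment of (A). Kozhan and Tyaglov [3] derived it from the Hermite–Biehler theorem and found analogues for multiplicative and rank two perturbations. These results use the whole spectrum of a finite matrix.

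In (C) the unknown block is real, so each eigenvalue gives two interpolation conditions, at $z_j$ and $\bar z_j$. This fails when the unknown block contains $\gamma$. The same interpolation argument then needs $2r-1$ eigenvalues to determine the first $2r$ parameters.

The closest results I know for that problem concern the unit circle. Simon and Totik [4] proved that one can prescribe the $n$-th orthogonal polynomial together with $r$ zeros of the $(n+r)$-th. Arlinskiĭ, Golinskiĭ and Tsekanovskiĭ [5] obtained the corresponding existence theorem for truncated CMV matrices. Both papers leave uniqueness open.

### New results

Let $T$ be a bounded self-adjoint Jacobi matrix, finite or infinite, with positive off-diagonal entries. For a DJM $K$ of size $s<\infty$ and a number $a\ge0$, let $[K,a,T]$ be the tridiagonal matrix with diagonal blocks $K$ and $T$, joined by the entry $a_s=a$. We call $K$ the *head*, $a$ the *coupling* and $T$ the *tail*. Put
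$$\kappa=\gamma\,a_1^2a_2^2\cdots a_s^2 .$$

**Theorem 1.** *Fix any such $T$ and any $Z\in\mathbb C_+^r$.*

1. *For each prescribed value $\kappa\ge0$ there is exactly one matrix $J_\kappa=[K,a,T]$ with head of size $r$ and $Z\subset\sigma(J_\kappa)$.*
2. *The coupling of $J_\kappa$ is a strictly increasing function of $\kappa$, mapping $[0,\infty)$ onto $[0,a_*)$ for some $a_*\in(0,\infty]$. So for a prescribed coupling $a$ there is exactly one head of size $r$ if $a<a_*$, and none if $a\ge a_*$.*
3. *We have $a_*<\infty$ if and only if $Z\subset\sigma([K',a',T])$ for some head $K'$ of size less than $r$. In that case $(K',a')$ is unique and $a_*=a'$.*
4. *For each $T$, we have $a_*=\infty$ for Lebesgue almost every $Z$.*

Statement (A) is the decoupled case $\kappa=0$. Part 1 also shows that the count is sharp: $r$ eigenvalues never determine the first $2r+1$ parameters.

Finite thresholds do occur. Take $T=(0)$ and $Z=(i,i)$. The matrix $\begin{pmatrix}2i&1\\1&0\end{pmatrix}$ has spectrum $Z$, so $a_*=1$.

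Theorem 1 is also a model theorem. Let $A$ be an $r$-dimensional operator as in (B), with spectrum $Z$. By (A) and (B), $Z\subset\sigma(J)$ means that $A$ is unitarily equivalent to the restriction of $J$ to an invariant subspace. Thus $A$ has exactly one such Jacobi extension for each tail and each $\kappa$.

Next fix $n\le\infty$. Call a window $(c_{\alpha+1},\dots,c_{\alpha+2r})$ *determined* if any two DJMs of size $n$ that agree outside it and share $r$ eigenvalues, counted with multiplicity, are equal.

**Theorem 2.** *A window is determined if and only if $\alpha=0$, or $\alpha+2r=2n<\infty$, or $r=1$.*

For example, the DJMs with spectra $\{i,i,2+i\}$ and $\{i,i,6+i\}$ both have $\gamma=3$ and $b_3=1/2$.

For a probability measure $\mu$ with infinite support on the unit circle, let $\Phi_n(\mu)$ be its $n$-th monic orthogonal polynomial.

**Theorem 3.** *Let $z_1,\dots,z_r$ lie in the open unit disk $\mathbb D$, and put $P=\prod_j(z-z_j)$.*

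1. *If $\Phi_n(\mu)=\Phi_n(\tilde\mu)$, and $P$ divides both $\Phi_{n+r}(\mu)$ and $\Phi_{n+r}(\tilde\mu)$, then $\Phi_{n+r}(\mu)=\Phi_{n+r}(\tilde\mu)$.*
2. *For every Schur function $g$ there is exactly one Schur function that has $r$-th Schur iterate $g$ and vanishes at $z_1,\dots,z_r$ with at least the listed multiplicities.*

This answers the question in [4] and [5]. Section 6 adds a more elementary result, which extends (B) and (C) to operators $A$ of any dimension with prescribed initial rows.

### Credit for the methods

Splitting a Bernstein–Szegő weight into a known and an unknown factor is the starting point of [4]. The convex functional in Lemma 3, and the monotonicity behind (6), come from the rational covariance extension problem. They are due to Byrnes, Gusev and Lindquist [6] and, for general weights, Georgiou and Lindquist [7]. In particular, once the connection is made, Theorem 3(1) also follows from the uniqueness theorem in [7].

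Wu and Lindquist [8] use the same functional on the real line. The loss of the top moment, which produces $a_*$, resembles a phenomenon found by Junk [9] in maximum entropy problems. The proofs below use (A), (B) and (C) as known results.

## 2. Preliminaries

Let $J$ be a DJM of finite size $n$, with real part $H$. Let $p_m$ be the monic characteristic polynomial of the lower right $m\times m$ corner of $H$, with $p_0=1$. Then
$$E_J(z):=\det(z-J)=p_n-i\gamma p_{n-1},\qquad p_{m+1}=(z-b_{n-m})p_m-a_{n-m}^2p_{m-1}.\tag{1}$$

Let $\mathcal P_n$ be the set of monic polynomials of degree $n$ with all zeros in $\mathbb C_+$. It is a connected open subset of $\mathbb C^n$. By (A), the map $(c_1,\dots,c_{2n})\mapsto E_J$ is a bijection onto $\mathcal P_n$. It is a diffeomorphism, because (1) computes its inverse by the Euclidean algorithm.

Counting paths gives
$$(J^{2l})_{nn}=a_{n-1}^2\cdots a_{n-l}^2+\cdots,\qquad (J^{2l+1})_{nn}=a_{n-1}^2\cdots a_{n-l}^2\,b_{n-l}+\cdots\tag{2}$$
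for exponents up to $2n-2$. The omitted terms involve only earlier members of the list $b_n,a_{n-1},b_{n-1},\dots$. Hence the first $k$ members of this list and the numbers $J_{nn},\dots,(J^k)_{nn}$ determine each other. The map between them is triangular, with positive diagonal derivatives. The same holds at the upper left corner, for the list $b_1+i\gamma,a_1,b_2,\dots$.

The first lemma is a form of the classical Bernstein–Szegő formula.

**Lemma 1.** *The measure*
$$d\nu_J=\frac{\gamma a_1^2\cdots a_{n-1}^2}{\pi|E_J(x)|^2}\,dx$$
*on $\mathbb R$ satisfies $\int x^k\,d\nu_J=(J^k)_{nn}$ for $0\le k\le2n-2$. In particular it is a probability measure.*

*Proof.* Put $G(z)=((J-z)^{-1}\delta_n,\delta_n)$. For real $x$ let $u=(J-x)^{-1}\delta_n$. Then
$$\operatorname{Im}G(x)=\operatorname{Im}(u,(J-x)u)=-\gamma|u_1|^2.$$
By Cramer's rule, $|u_1|=a_1\cdots a_{n-1}/|E_J(x)|$. Thus $d\nu_J=-\pi^{-1}\operatorname{Im}G\,dx$, and the rational function $G(z)-\overline{G(\bar z)}$ is $O(z^{-2n})$ at infinity.

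Multiply this function by $z^k$ and close the contour in $\mathbb C_+$, which contains all poles of $G$. This gives
$$2i\int x^k\operatorname{Im}G\,dx=2\pi i\sum\operatorname{Res}\,z^kG=-2\pi i\,(J^k)_{nn}.\qquad\square$$

Let $\rho_T$ be the spectral measure of a tail $T$ at its first basis vector, and put $m_T(z)=\int(x-z)^{-1}d\rho_T$. Let $K^-$ be $K$ without its last row and column; an empty determinant equals $1$. Put
$$D(z)=\det(z-K)+a^2m_T(z)\det(z-K^-).\tag{3}$$
Since $D(z)\sim z^s$ at infinity, $D\not\equiv0$.

The perturbation determinant of $[K,a,T]$ relative to $K\oplus T$ is $D(z)/\det(z-K)$. By the Weinstein–Aronszajn formula [10, IV.6], the eigenvalues of $[K,a,T]$ in $\mathbb C_+$ are therefore the zeros of $D$, with the same multiplicities.

Given $Z$, call two tails $T,T'$ *equivalent* if, for all $K$ and $a$,
$$Z\subset\sigma([K,a,T])\iff Z\subset\sigma([K,a,T']).$$

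**Lemma 2.** *Every infinite tail is equivalent to a finite one. Every finite tail of size at least $r+1$ is equivalent to an infinite one.*

*Proof.* Put $\omega=|P|^{-2}\rho_T$. We choose a compactly supported positive measure $\omega'$ with the same moments up to order $2r$.

If $T$ is infinite, let $\omega'$ be the $(r+1)$-point Gauss quadrature of $\omega$. If $T$ is finite of size at least $r+1$, extend the Jacobi matrix of $\omega$ to a bounded infinite Jacobi matrix. Let $\omega'$ be its spectral measure, scaled to the mass of $\omega$.

In both cases $|P|^2\omega'$ is a probability measure, so it equals $\rho_{T'}$ for a tail $T'$ of the required kind. Suppose $z_j$ occurs $l$ times in $Z$. Then $|P(x)|^2(x-z_j)^{-k}$ is a polynomial of degree less than $2r$ for $1\le k\le l$. So $m_T-m_{T'}$ vanishes to order at least $l$ at $z_j$. Now apply (3). $\square$

## 3. Proof of Theorem 1

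The case $\kappa=0$, equivalently $a=0$, is (A). A head of size less than $r$ cannot give $Z\subset\sigma(J)$ when $a=0$. So we consider only positive couplings. By Lemma 2, in parts 1–3 we may assume that $T$ has finite size $N\ge1$.

### Reduction to a moment problem

Let $\Pi$ be the space of real polynomials of degree at most $2N$. Let $\mathcal C\subset\Pi$ be the cone of polynomials that are nonnegative on $\mathbb R$, and let $\ell(f)$ be the coefficient of $x^{2N}$ in $f$.

Let $\tau$ be the product of the off-diagonal entries of $T$, with $\tau=1$ if $N=1$. Put
$$\Psi(x)=|P(x)|^{-2},\qquad L_a(f)=f(T)_{NN}+a^2\tau^2\ell(f)\quad(f\in\Pi).$$

For $a>0$, the functional $L_a$ is strictly positive on $\mathcal C\setminus\{0\}$. Indeed, suppose $f\in\mathcal C$ and $L_a(f)=0$. Then $\deg f<2N$, and $f$ vanishes to at least second order at the $N$ eigenvalues of $T$. Hence $f=0$.

Let $\mathcal J$ be the set of all $J=[K,a,T]$ with $a>0$, head size $1\le s\le r$ and $Z\subset\sigma(J)$. Call $J$ *short* if $s<r$. For $J\in\mathcal J$ write $E_J=PR$, so that $\deg R=N+s-r\le N$. Put
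$$Q_J(x)=\frac{\pi|R(x)|^2}{\kappa\tau^2}\in\mathcal C,\qquad 
\eta(J)=\begin{cases}1/\kappa,&s=r,\\0,&s<r.\end{cases}$$
Then $d\nu_J=(\Psi/Q_J)\,dx$. Since $2N\le2(s+N)-2$, Lemma 1 and (2) give
$$\int\frac{f\Psi}{Q_J}\,dx=L_a(f)\quad(f\in\Pi),\qquad \ell(Q_J)=\frac{\pi\eta(J)}{\tau^2}.\tag{4}$$

Conversely, suppose that $Q\in\Pi$ is strictly positive on $\mathbb R$ and satisfies
$$\int\frac{x^{2N}\Psi}{Q}\,dx<\infty,\qquad \int\frac{f\Psi}{Q}\,dx=f(T)_{NN}\quad(\deg f<2N).\tag{5}$$
We claim that $Q=Q_J$ for exactly one $J\in\mathcal J$.

Factor $Q=\mathrm{const}\cdot|R|^2$, with $R$ monic and all its zeros in $\mathbb C_+$. This determines $R$. By (A), there is exactly one DJM $J$ with $E_J=PR$. Its size is $n=r+\deg R\le r+N$, and the integrability condition in (5) gives $n\ge N+1$.

The probability measures $\nu_J$ and $(\Psi/Q)\,dx$ are proportional, hence equal. By Lemma 1, (2) and (5), the lower right $N\times N$ corner of $J$ is $T$. This proves the claim.

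### Uniqueness and monotonicity

Let $J\ne\tilde J$ belong to $\mathcal J$, with couplings $a,\tilde a$. Their polynomials $Q=Q_J$ and $\tilde Q=Q_{\tilde J}$ are distinct. Apply (4) for both matrices to $f=Q-\tilde Q$ and subtract:
$$0<\int\frac{(Q-\tilde Q)^2}{Q\tilde Q}\,\Psi\,dx=(L_{\tilde a}-L_a)(Q-\tilde Q)=\pi(\tilde a^2-a^2)\big(\eta(J)-\eta(\tilde J)\big).\tag{6}$$

So both $a$ and $\eta$ are injective on $\mathcal J$, and $a$ increases strictly as $\eta$ decreases. In particular, $\mathcal J$ has at most one short element. If it has one, that element has the largest coupling in $\mathcal J$.

### Existence

**Lemma 3.** *Let $a>0$.*

(i) *For every $q>0$ there is a strictly positive $Q\in\Pi$ satisfying (5) with $\ell(Q)=q$.*

(ii) *There are a strictly positive $Q\in\Pi$ and a number $d\ge0$ such that $d\,\ell(Q)=0$ and*
$$\int\frac{f\Psi}{Q}\,dx=L_a(f)-d\,\ell(f)\qquad(f\in\Pi),$$
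*with absolutely convergent integrals.*

*Proof.* Give $\Pi$ the norm $\|f\|=\sup_{\mathbb R}|f(x)|(1+x^2)^{-N}$. On $\mathcal C$ define
$$I(Q)=L_a(Q)-\int\Psi\log Q\,dx\in(-\infty,+\infty].$$
Both $\Psi$ and $\Psi\log(1+x^2)$ are integrable, and $\log Q\le\log\|Q\|+N\log(1+x^2)$. By Fatou's lemma, $I$ is lower semicontinuous. Strict positivity of $L_a$ gives
$$I(Q)\ge\varepsilon\|Q\|-C_1\log\|Q\|-C_2$$
for some $\varepsilon>0$. Hence $I$ attains a finite minimum on each of the closed sets $\mathcal C$ and $\mathcal C_q=\{Q\in\mathcal C:\ell(Q)=q\}$.

Let $Q$ be a minimizer on either set. Let $f\in\mathcal C$ be such that $Q+tf$ stays in that set for $t>0$. By minimality and monotone convergence,
$$\int\frac{f\Psi}{Q}\,dx=\lim_{t\downarrow0}\int\Psi\,\frac{\log(1+tf/Q)}t\,dx\le L_a(f).\tag{7}$$
The choice $f=1$ is allowed for both sets. So $\Psi/Q$ is integrable, and $Q$ has no real zeros.

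(i) Minimize on $\mathcal C_q$. Then $Q$ is strictly positive of degree $2N$, so $f/Q$ is bounded for every $f\in\Pi$. This gives the integrability in (5). If $\deg f<2N$, then $Q+tf\in\mathcal C_q$ for small $t$ of either sign. Differentiating $I(Q+tf)$ at $t=0$ gives the rest of (5).

(ii) Minimize on $\mathcal C$. By (7), the functional
$$\Lambda(f)=L_a(f)-\int\frac{f\Psi}{Q}\,dx$$
is finite on $\Pi$ and nonnegative on $\mathcal C$. The variations $f=1$ and $f=Q$ are allowed with both signs, so $\Lambda(1)=\Lambda(Q)=0$.

The form $(f,g)\mapsto\Lambda(fg)$ is positive semidefinite on polynomials of degree at most $N$. Suppose $\Lambda(x^{2k})=0$. By the Cauchy–Schwarz inequality, $\Lambda(x^{k+j})=0$ for $0\le j\le N$. If $k\le N-2$, this includes $\Lambda(x^{2k+2})=0$.

Starting from $k=0$ and continuing to $k=N-1$, we find that $\Lambda(x^m)=0$ for all $m<2N$. Thus $\Lambda=d\,\ell$ with $d\ge0$, and $d\,\ell(Q)=\Lambda(Q)=0$. $\square$

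### Conclusion of the proof

*Part 1.* Apply Lemma 3(i) with $q=\pi/(\kappa\tau^2)$. We obtain $J\in\mathcal J$ with $\eta(J)=1/\kappa$. It is unique by (6).

*Parts 2 and 3.* Strict monotonicity follows from (6). Given $a>0$, the polynomial in Lemma 3(ii) satisfies (5), so it equals $Q_J$ for some $J\in\mathcal J$. By (4), the square of the coupling of $J$ is $a^2-d/\tau^2$. Since $d\,\ell(Q_J)=0$, one of the following holds:

- $J$ has a head of size $r$ and coupling $a$;
- $J$ is short and has coupling at most $a$.

If $\mathcal J$ has no short element, the first alternative holds for every $a$, so $a_*=\infty$.

Otherwise, let $a'$ be the coupling of the unique short element. The first alternative holds for every $a<a'$. By (6), every element with a head of size $r$ has coupling less than $a'$. Hence $a_*=a'$.

*Part 4.* Fix $s<r$. The function (3) is holomorphic in $z\in\mathbb C_+$ and smooth in the parameter $\xi=(K,a)$, which ranges over an open subset of $\mathbb R^{2s+1}$.

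Every zero of $D(\cdot\,;\xi)$ is a simple zero of some derivative $\partial_z^kD$, $k\ge0$. By the implicit function theorem, the set $\{(\xi,z):D=0\}$ is covered by countably many graphs of smooth functions of $\xi$.

By part 3, the tuples $Z$ with $a_*<\infty$ therefore lie in countably many smooth images of open sets of dimension at most $2r-1$. They form a null set in $\mathbb C_+^r$. $\blacksquare$

## 4. Proof of Theorem 2

### The determined windows

The case $\alpha=0$ is Theorem 1, or (A) if $n=r$. The case $\alpha+2r=2n$ is (C).

Let $r=1$, and let $Ju=zu$ with $u\ne0$ and $z\in\mathbb C_+$. For $k<n$, let $m_k$ be the function $m_T$ for the tail that starts at row $k+1$. This tail is self-adjoint, so $u_k=0$ would force $u_{k+1}=u_{k+2}=\dots=0$, and then $u=0$. Thus no component of $u$ vanishes, and $u_{k+1}/u_k=-a_km_k(z)$ is nonreal.

Row $k$ of the eigenvalue equation reads
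$$b_k+a_{k-1}^2\lambda_k-a_k^2m_k(z)=z,\qquad \lambda_k=\frac{u_{k-1}}{a_{k-1}u_k}.$$
For $k=1$ the second term is replaced by $i\gamma$, and for $k=n$ the third term is absent.

The nonreal number $\lambda_k$ depends only on $z$ and $\gamma,b_1,a_1,\dots,b_{k-1}$, by the first $k-1$ rows. The nonreal number $m_k(z)$ depends only on $z$ and $b_{k+1},a_{k+1},\dots$. Taking imaginary and then real parts determines either pair $(a_{k-1},b_k)$ or $(b_k,a_k)$ from $z$ and the other parameters.

### The remaining windows

First let $n<\infty$, $r\ge2$, $\alpha\ge1$ and $\beta:=2n-2r-\alpha\ge1$. Put $N=n-r=(\alpha+\beta)/2$.

**Step 1: a Jacobian criterion.** For $P\in\mathcal P_r$ and $R\in\mathcal P_N$, let $J$ be the DJM with $E_J=PR$. Put
$$\sigma_k(R)=\operatorname{Im}\sum_{R(w)=0}w^k,\qquad s_k=\int x^k\,d\nu_J,$$
where zeros are counted with multiplicity. Define $F_P:\mathcal P_N\to\mathbb R^{2N}$ by
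$$F_P(R)=\big(\sigma_1(R),\dots,\sigma_\alpha(R),s_1,\dots,s_\beta\big).$$

By Lemma 1 and (2), $(s_1,\dots,s_\beta)$ is a triangular function of the last $\beta$ parameters, with positive diagonal derivatives. Let $J(t)$ be $J$ with $\gamma$ replaced by $t$. Then
$$\sigma_k(P)+\sigma_k(R)=\operatorname{Im}\operatorname{tr}J^k=k\int_0^\gamma\operatorname{Re}\big(J(t)^{k-1}\big)_{11}\,dt.\tag{8}$$
By the upper left version of (2), this depends only on $c_1,\dots,c_k$ and has positive derivative in $c_k$.

It follows that $F_P(R)=F_P(\tilde R)$ if and only if the two matrices agree outside the window. So if the window is determined, the smooth map $(P,R)\mapsto(P,F_P(R))$ is injective.

An injective continuous map from a connected open subset of $\mathbb R^{2n}$ into $\mathbb R^{2n}$ has constant local degree. It therefore suffices to show that
$$\Delta(P,R)=\det DF_P(R)$$
takes both signs.

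**Step 2: reduction to $r=2$.** Keep $\alpha$ and $\beta$ fixed, and put $P_t=(z-it)P$. The probability measure attached to $P_tR$ has density proportional to $(1+x^2/t^2)^{-1}|PR|^{-2}$.

The derivatives of $|R(x)|^{-2}$ in the coefficients of $R$ are bounded by $C|R(x)|^{-2}$. Also $\beta\le2n-2$. By dominated convergence, $\Delta(P_t,R)\to\Delta(P,R)$ as $t\to\infty$. So if both signs occur for $r$, they occur for $r+1$. From now on $r=2$, and hence $n\ge3$.

**Step 3: the sign of $\Delta$.** Suppose $J$ has simple eigenvalues, and let $z_1,z_2$ be two of them. Use $c_1,\dots,c_{2n}$ as local coordinates in place of $(P,R)$. The Jacobian of this change has a fixed sign, because $c\mapsto E_J$ is a diffeomorphism of connected sets and $(P,R)\mapsto PR$ is locally biholomorphic. The map $(z_1,z_2)\mapsto P$ is also locally biholomorphic.

By (8) and the triangular structure in Step 1, the sign of $\Delta$ is a fixed sign times that of
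$$\det\frac{\partial(\operatorname{Re}z_1,\operatorname{Im}z_1,\operatorname{Re}z_2,\operatorname{Im}z_2)}{\partial(c_{\alpha+1},\dots,c_{\alpha+4})}.\tag{9}$$

A simple eigenvalue $z$ has the eigenvector $u_k=p_{n-k}(z)/(a_k\cdots a_{n-1})$. Since $J$ is symmetric,
$$\frac{\partial z}{\partial b_k}=\frac{u_k^2}{u^Tu},\qquad \frac{\partial z}{\partial a_k}=\frac{2u_ku_{k+1}}{u^Tu}.$$
We simplify these using row $k$ of the eigenvalue equation.

*If $\alpha$ is odd*, the window is $(b_{k-1},a_{k-1},b_k,a_k)$ with $2\le k\le n-1$. Put $l=n-k+1$ and $g=p_l/(a_{k-1}p_{l-1})$, so that $g(z)=u_{k-1}/u_k$. The gradient of $z$ is a nonzero complex multiple of
$$\big(g^2,\ 2g,\ 1,\ 2(z-b_k-a_{k-1}g)/a_k\big).$$

*If $\alpha$ is even*, the window is $(a_{k-1},b_k,a_k,b_{k+1})$ with $2\le k\le n-2$. Put $l=n-k$ and $g=-a_kp_{l-1}/p_l$, so that $g(z)=-u_{k+1}/u_k$. The gradient is a nonzero complex multiple of
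$$\big(2(z-b_k+a_kg)/a_{k-1},\ 1,\ -2g,\ g^2\big).$$

In both cases $2\le l\le n-1$, and $l=n-1$ only when $\alpha=1$. The function $g$ is a real rational Herglotz function with at least one finite pole, and it does not depend on $\gamma$. In particular $g'>0$ on $\mathbb R$ away from its poles.

Multiplying a gradient by a nonzero complex number multiplies (9) by a positive number. Put $v(z)=(1,z,g(z),g(z)^2)$. Real column operations show that, up to a fixed sign, (9) has the sign of
$$\mathcal D=\det\big[\operatorname{Re}v(z_1);\ \operatorname{Im}v(z_1);\ \operatorname{Re}v(z_2);\ \operatorname{Im}v(z_2)\big].$$

Now fix the real part $H$, and two distinct eigenvalues $x_1,x_2$ of $H$ that are not poles of $g$. For small $\gamma$ the eigenvalues of $J$ are simple, and we choose $z_j\to x_j$. As $\gamma\downarrow0$,
$$\frac{\mathcal D}{\operatorname{Im}z_1\operatorname{Im}z_2}\longrightarrow\det\big[v(x_1);v'(x_1);v(x_2);v'(x_2)\big].$$
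With $S=(g(x_2)-g(x_1))/(x_2-x_1)$, this limit equals
$$(x_2-x_1)^2\,S\,\Big(S\big(g'(x_1)+g'(x_2)\big)-2g'(x_1)g'(x_2)\Big).\tag{10}$$

**Step 4: both signs occur in (10).** Take all $b_k=0$, and suppose that $1$ is an eigenvalue of $H$ and not a pole of $g$. Then $-1$ is also an eigenvalue, and $g$ is odd:
$$g(x)=wx+\sum_{\lambda\ge0}\frac{w_\lambda x}{\lambda^2-x^2},\qquad w\ge0,\quad w_\lambda>0.$$
The sum is finite and nonempty. So $(g(x)/x)'>0$ at $x=1$, which means $g'(1)>g(1)$. For $x_1=-1$ and $x_2=1$, expression (10) equals
$$8\,g(1)\,g'(1)\,\big(g(1)-g'(1)\big).$$
Its sign is opposite to that of $g(1)$.

We construct such matrices through the ratios $y_m=p_m(1)/p_{m-1}(1)$. By (1), any sequence with $y_1=1$, $y_n=0$ and $y_m(1-y_{m+1})>0$ for $m<n$ is realized by setting $a_{n-m}^2=y_m(1-y_{m+1})$.

One such sequence has $y_m=1/2$ for $1<m<n$. If $l\le n-2$, we get a second by changing $y_l$ to $-1$ and $y_{l+1}$ to $2$. These two sequences give opposite signs of $g(1)$, which settles the case $\alpha>1$.

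If $\alpha=1$, the first sequence gives $g(1)>0$, so (10) is negative. For the other sign, take any $H$ whose entry $b_1$ lies below all zeros of $p_{n-1}$. By interlacing, $H$ has two eigenvalues $x_1,x_2>b_1$. At these points (1) gives $g(x_j)=a_1/(x_j-b_1)$. Hence $S<0$, and (10) is positive. This completes the finite case.

**Step 5: infinite matrices.** Given $\alpha\ge1$ and $r\ge2$, choose $s$ with $2s\ge\alpha+2r$. Take a finite counterexample of size $s+r+1$. Its two matrices have a common tail of size $r+1$. By Lemma 2, we can replace this tail by an equivalent infinite one. $\blacksquare$

## 5. Proof of Theorem 3

We use the Bernstein–Szegő–Geronimus theorem [11, §1.7]. It says that the probability measure proportional to $|\Phi_m(\mu)(e^{i\theta})|^{-2}d\theta$ has the same trigonometric moments as $\mu$ up to order $m$.

*Part 1.* Write $\Phi_{n+r}(\mu)=PR$ and $\Phi_{n+r}(\tilde\mu)=P\tilde R$. The probability measures attached to these polynomials are
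$$d\nu=\frac{d\theta}{|P|^2Q},\qquad d\tilde\nu=\frac{d\theta}{|P|^2\tilde Q},$$
where $Q$ and $\tilde Q$ are positive multiples of $|R|^2$ and $|\tilde R|^2$. They are trigonometric polynomials of degree at most $n$.

Since $\Phi_n(\mu)=\Phi_n(\tilde\mu)$, the four measures $\mu,\tilde\mu,\nu,\tilde\nu$ have the same moments up to order $n$. Therefore
$$0=\int(Q-\tilde Q)\,(d\tilde\nu-d\nu)=\int\frac{(Q-\tilde Q)^2}{|P|^2Q\tilde Q}\,d\theta .$$
So $Q=\tilde Q$. The polynomials $R$ and $\tilde R$ are monic of degree $n$ with all zeros in $\mathbb D$, and hence $R=\tilde R$.

*Part 2.* The Schur functions $f$ with $r$-th iterate $g$ are obtained from $g$ by applying $r$ maps of the form
$$h\mapsto\frac{\zeta+zh}{1+\bar\zeta zh},\qquad\zeta\in\mathbb D.$$
They correspond bijectively to the $r$-tuples of parameters $\zeta$.

For fixed parameters, the vanishing conditions on $f$ depend on only finitely many Taylor coefficients of $g$ at the points $z_j$. By Nevanlinna–Pick interpolation, some finite Blaschke product has the same coefficients. So we may assume that $g=\lambda\Phi_n/\Phi_n^*$. Here $|\lambda|=1$, $\Phi_n$ is monic of degree $n\ge0$ with zeros in $\mathbb D$, and $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$.

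By the Szegő recursion and Verblunsky's theorem, the functions $f$ are then exactly the quotients $\lambda\Phi_{n+r}(\mu)/\Phi_{n+r}^*(\mu)$ with $\Phi_n(\mu)=\Phi_n$. By [4, Theorem 1], one of these has $P\mid\Phi_{n+r}(\mu)$; for $n=0$, take $f=\lambda P/P^*$. By part 1, only one does. $\blacksquare$

## 6. Extensions with prescribed initial rows

Let $A$ be as in (B), of finite or infinite dimension, with $2\operatorname{Im}A=(\cdot,g_A)g_A$. Its characteristic function is
$$W_A(z)=1-i\big((A-z)^{-1}g_A,g_A\big).$$
Given a DJM $K$ of size $N$, define numbers $h_k$ by the expansion at infinity
$$i\,\frac{W_K-W_A}{W_K+W_A}=-\sum_{k\ge0}h_kz^{-k-1}.$$
They are real, since $|W_K|=|W_A|=1$ for large real $z$.

**Proposition 4.** *There is at most one DJM $J$ with upper left corner $K$ whose restriction to some invariant subspace of codimension $N$ is unitarily equivalent to $A$. It exists if and only if $(h_{j+k})_{j,k=0}^{N-1}$ is positive definite.*

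With no prescribed rows this reduces to (B). For finite-dimensional $A$, the uniqueness assertion is (C).

*Proof.* Such a $J$ is unitarily equivalent to an operator
$$C=\begin{pmatrix}A&i(\cdot,g_B)g_A\\0&B\end{pmatrix},\qquad 2\operatorname{Im}B=(\cdot,g_B)g_B,\tag{11}$$
where $B$ acts on an $N$-dimensional space. Inverting the triangular matrix gives $W_C=W_AW_B$.

Since $J^*$ has no real eigenvalues, neither does $B$. So $g_B$ is cyclic for $\operatorname{Re}B$, and [1, §2.4] gives
$$i\,\frac{W_B-1}{W_B+1}=\tfrac12\big((\operatorname{Re}B-z)^{-1}g_B,g_B\big)=\int\frac{d\omega(x)}{x-z},$$
where $\omega$ is a positive measure with exactly $N$ atoms.

By the upper left version of (2), $J$ has corner $K$ if and only if $W_J-W_K=O(z^{-2N-1})$. This says that $\omega$ has moments $h_0,\dots,h_{2N-1}$. By Gauss quadrature, an $N$-point measure with these moments exists exactly when the Hankel matrix is positive definite, and it is then unique. It determines $W_J$, and hence $J$.

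Conversely, given this measure, let $\operatorname{Re}B$ be multiplication by $x$ on $L^2(\omega)$, let $g_B\equiv\sqrt2$, and define $C$ by (11). Then $B$ has no real eigenvalues.

Suppose $M$ reduces $C$ and $C|_M$ is self-adjoint. Projection onto the second summand intertwines $C|_M$ with $B$. Their spectra are disjoint, so this projection vanishes on $M$. Thus $M$ reduces $A$ to a self-adjoint operator, and $M=\{0\}$. Hence $C$ is prime, and (B) provides $J$. $\blacksquare$
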